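\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools,bm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}^1}
\newcommand{\ba}{{\bm a}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gx}{\mathfrak{x}}
\newcommand{\gy}{\mathfrak{y}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vep}{\varepsilon}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\hdet}{\widehat{\det}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
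\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\title[Outliers of perturbed Toeplitz matrices: a short proof]
{A short proof of the limit law for outliers of randomly perturbed
banded Toeplitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_N$ be a banded $N\times N$ Toeplitz matrix, let $E_N$ have i.i.d.\
centered entries of unit variance, and let $\gamma>1/2$. Basak and Zeitouni
proved that, away from the symbol curve, the eigenvalues of
$T_N+N^{-\gamma}E_N$ converge to the zeros of a random analytic function,
provided that the entries satisfy an anti-concentration bound. We give a short
proof of this theorem. It consists of one change of basis, one second moment
estimate and a zero-one law. Where the winding number of the symbol is $\pm m$,
the limit appears as a single $m\times m$ determinant, which we show to equal
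their sum over Young tableaux up to a non-vanishing deterministic factor. The
proof does not need the anti-concentration bound, and so confirms their
conjecture that it can be removed.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d_1\ge1$ and $d_2\ge0$, put $d:=d_1+d_2$, and consider the symbol
\[
\ba(\lambda):=\sum_{\ell=-d_2}^{d_1}a_\ell\lambda^\ell,
\qquad a_\ell\in\C,\quad a_{d_1}\neq0 .
\]
To a function $f(\lambda)=\sum_\ell f_\ell\lambda^\ell$ on the unit circle
$\bS$, with summable coefficients, we attach the Toeplitz operator
$T(f):=(f_{j-i})_{i,j\ge1}$ on $\ell^2(\N)$ and its upper left $N\times N$
corner $T_N(f)$. Call a real or complex random variable $e$ \emph{standard} if
$\E e=0$ and $\E|e|^2=1$. Our object is the matrix
\[
M_N:=T_N(\ba)+N^{-\gamma}E_N,\qquad\gamma>\tfrac12,
\]
where $E_N$ has independent standard entries. For i.i.d.\ entries, all but
$o(N)$ of the eigenvalues of $M_N$ gather along the curve $\ba(\bS)$, see
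\cite{BPZ}. Those that keep away from it are called outliers. Basak and Zeitouni
\cite{BZ} determined their asymptotic behavior, and our purpose is to give a
short proof of their results. The behavior depends on the winding number of the
curve.

\begin{dfn}[The regions]\label{dfn:regions}
For an integer $-d_2\le\gd\le d_1$, let $\cS_\gd$ be the open set of points
$z\notin\ba(\bS)$ around which $\ba$ winds $\gd$ times. Equivalently, by the
argument principle, $z\in\cS_\gd$ when the polynomial
$P_z(\lambda):=\lambda^{d_2}(\ba(\lambda)-z)$ has $d_2+\gd$ roots in the open
unit disc and none on $\bS$.
\end{dfn}

It is classical that $\spec T(\ba)=\C\setminus\cS_0$, see
\cite[Corollary 1.12]{BG}. The first result, which is \cite[Theorem 1.1]{BZ}
with a rate, excludes outliers in $\cS_0$.

\begin{theorem}\label{thm:none}
Let the entries of $E_N$ be independent and standard. For each $\vep>0$ there is
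a constant $C$ such that
\[
\P\big(M_N\text{ has an eigenvalue $z$ with }
\dist(z,\spec T(\ba))\ge\vep\big)\le CN^{1-2\gamma}.
\]
\end{theorem}

In the other regions the outliers have a random limit, which we now define. We
write $[N]:=\{1,\dots,N\}$, and $A[X;Y]$ for the submatrix of $A$ with rows $X$
and columns $Y$. Roots, zeros and eigenvalues are always counted with
multiplicity.

\begin{dfn}[The limiting field]\label{dfn:field}
Let $z\in\cS_\gd$ and $m:=|\gd|$. If $\gd\ge0$, let $\mu_1,\dots,\mu_n$ be the
roots of $P_z$ inside the unit circle. If $\gd<0$, let them be the reciprocals
of the roots outside it. Define $q_z$ and $h_k(z)$ by
\[
q_z(w):=\prod_{j=1}^n(1-\mu_jw),\qquad
\frac1{q_z(w)}=\sum_{k\ge0}h_k(z)w^k,\qquad h_k(z):=0\ \text{ for }k<0,
\]
and let $V(z):=(h_{i-k}(z))_{i\in\N,\,k\in[m]}$. Given an array
$E_\infty=(e_{ij})_{i,j\in\N}$ of i.i.d.\ standard variables, set
\begin{equation}\label{eq:F}
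F_\gd(z):=\det\big(V(z)^\tp E_\infty V(z)\big)
=\det\Big(\sum_{i,j\ge1}h_{i-k}(z)\,e_{ij}\,h_{j-l}(z)\Big)_{k,l\in[m]}.
\end{equation}
\end{dfn}

For instance, the Jordan block $\ba(\lambda)=\lambda$ has $h_k(z)=z^k$ and
$F_1(z)=\sum_{i,j}e_{ij}z^{i+j-2}$ on the unit disc.

\begin{lemma}[Properties of the limit]\label{lem:limit}
Let $\gd\ne0$.
\begin{enumerate}
\item[(i)] Almost surely, the series in \eqref{eq:F} converge absolutely and
uniformly on compact subsets of $\cS_\gd$, and $F_\gd$ is analytic.
\item[(ii)] For every $z\in\cS_\gd\setminus\{a_0\}$ we have $\P(F_\gd(z)=0)=0$.
Hence, almost surely, $F_\gd$ vanishes identically on no component of
$\cS_\gd$.
\end{enumerate}
\end{lemma}

The zeros of $F_\gd$ therefore form a point process $\zeta^\gd_\infty$ on
$\cS_\gd$. Let $\Xi^\gd_N$ be the point process of eigenvalues of $M_N$ in
$\cS_\gd$. Here is the main theorem.

\begin{theorem}\label{thm:main}
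Let $\gamma>1/2$ and $\gd\neq0$, and let the entries of $E_N$ and $E_\infty$ be
i.i.d.\ copies of one standard random variable. Then $\Xi_N^\gd$ converges
weakly to $\zeta^\gd_\infty$. That is, for every continuous real function $f$
with compact support in $\cS_\gd$,
\[
\int f\,d\Xi^\gd_N\longrightarrow\int f\,d\zeta^\gd_\infty
\qquad\text{in distribution, as }N\to\infty .
\]
\end{theorem}

The main result of \cite{BZ}, Theorem 1.11 there, differs from this in two
ways. First, it assumes that $\sup_w\P(|e_{11}-w|\le\vep)\le C\vep^\eta$ for
some $\eta>0$. It is conjectured in \cite[Section 1.1]{BZ} that this assumption
is unnecessary, and Theorem \ref{thm:main} proves the conjecture. Second, its
limit is the zero set of a series $\gP^\infty_\gd$ indexed by pairs of Young
tableaux. We recall that series in Appendix \ref{app}; its sign convention needs
some care, see Remark \ref{rmk:sign}. The two limits are the same.

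\begin{proposition}\label{prop:tableaux}
Let $\gd\ne0$. There is a deterministic analytic function $\kappa$, without
zeros in $\cS_\gd$, such that $\gP^\infty_\gd=\kappa F_\gd$ almost surely. Here
$F_\gd$ is formed from the array $E_\infty$ if $\gd<0$, and from the array
$(e_{d_2+i,d_2+j})_{i,j\in\N}$, which has the same law, if $\gd>0$.
\end{proposition}

Proposition \ref{prop:tableaux} only translates between the two descriptions.
It plays no part in the proof of convergence.

\subsection{Background and related results}\label{sec:background}

Outliers for Gaussian perturbations of the Jordan block were studied by Davies
and Hager \cite{DH}. Sj\"ostrand and Vogel computed their mean density for this
matrix \cite{SV2} and for the tridiagonal one \cite{SV1}, and bounded their
number for general banded symbols \cite{SV3}. The survey \cite{B} describes the
wider area.

We know of two earlier proofs of convergence of the outlier process for a
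general banded symbol. The original one \cite{BZ} expands $\det(M_N-z)$ in minors
of the noise and evaluates the complementary Toeplitz minors through a product of
$d$ bidiagonal matrices. It then needs counts of interlacing arrays in several
ranges of the parameters, lower bounds for Schur polynomials near multiple roots,
and a small ball estimate. The second proof is due to Bordenave, Capitaine and
Chapon \cite{BCC}. They compare $T_N(\ba)$ with a circulant matrix and reduce the
problem to a $d\times d$ determinant. They then compute the rank of its
deterministic part and find the fluctuations of the resolvent of the noisy
circulant. Their work also covers other bases and noise of size $N^{-1/2}$, which
we do not treat. In the present setting their theorem is stated for symmetric
entries with all moments finite, and the limit is shown to be non-zero for
absolutely continuous entries. To our knowledge, the theorem was not known for
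entries with atoms.

Several of our ingredients are borrowed. The orthogonality of the minors of the
noise is used in \cite{FPZ}, is the basis of \cite{BZ}, and also drives the short
proof of Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG} for the spectral
radius. The minor by which we normalize the determinant appears in
\cite[Lemma 4.3]{BZ}. Wiener--Hopf factorization, the stability of finite
sections, and the fact that $T_N(\ba)-z$ has exactly $|\gd|$ exponentially small
singular values are classical, see \cite[Chapters 1, 3 and 9]{BG}. We prove the
little that we need of this theory. That the noise should act through its
compression to the approximate kernel and cokernel is the idea behind the Grushin
problems of \cite{SV2,SV3,BVZ}. Finally, for $|\gd|=1$, Lemma \ref{lem:limit}(ii)
is an instance of L\'evy's theorem \cite{L} on atoms of series of independent
variables, and L\'evy's zero-one law is applied to zeros of a random power series
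in \cite{LN}. What we add is the observation that, after a suitable change of
basis, the orthogonality of minors gives the limit directly, with no information
about individual Toeplitz minors.

\subsection{Outline of the proof}

Let $z\in\cS_m$ with $m>0$. The columns of $V(z)$ lie in the kernel of
$T(\ba)-z$ and decay exponentially. Reversing the order of the rows of
$T_N(\ba)-z$ produces a symmetric matrix $A_N$, so the truncated columns are
almost null vectors of $A_N$ on both sides. Deleting the first $m$ rows and
columns of $A_N$ leaves a reversed Toeplitz matrix of winding number zero, which
has a bounded inverse. Thus well conditioned changes of basis $L$ and $R$ bring
$A_N$ to the form
\[
D:=\diag(0_m,\Id_{N-m}),
\]
up to an exponentially small error. This error can be absorbed in the noise $E$.
Now $\det(D+\delta LER)$ is a sum of principal minors of $\delta LER$. The first
of them is $\delta^m$ times a truncation of \eqref{eq:F}, and the others together
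are smaller in $L^2$ by a factor $\delta\sqrt N$. Hurwitz's theorem concludes,
once the limit is known not to vanish identically. That follows from a zero-one
law.

\subsection*{Organization of the paper}
Section \ref{sec:dominant} identifies the dominant term of the determinant, and
Section \ref{sec:limit} proves Lemma \ref{lem:limit}. Theorems \ref{thm:main}
and \ref{thm:none} are deduced in Sections \ref{sec:main} and \ref{sec:none}.
Appendix \ref{app} contains the proof of Proposition \ref{prop:tableaux}. No
result of \cite{BZ} or \cite{BCC} is used.

\section{The dominant term of the determinant}\label{sec:dominant}

Replacing $\ba(\lambda)$ by $\ba(1/\lambda)$ transposes $T_N(\ba)$ and turns
$\cS_\gd$ into $\cS_{-\gd}$. For $\gd\neq0$ it leaves the numbers $\mu_j$, and
hence the field \eqref{eq:F}, unchanged. Since $E_N^\tp$ satisfies the same
hypotheses as $E_N$, \emph{we assume in Sections
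\ref{sec:dominant}--\ref{sec:none} that $\gd=m\ge0$.} (The condition
$a_{d_1}\ne0$ is not used in these sections.) We write $\|\cdot\|$ for Euclidean
and operator norms, and $\|\cdot\|_2$ for the norm of $L^2(\P)$. Constants $C$
may change from line to line, but never depend on $N$ or $z$.

For $z\in\cS_m$ we have $P_z(\lambda)=p_z(\lambda)\prod_{j\le n}(\lambda-\mu_j)$,
where $n=d_2+m$ and the polynomial $p_z$ has no zero in the closed unit disc.
That is,
\begin{equation}\label{eq:WH}
\ba(\lambda)-z=\lambda^m\,b_z(\lambda),\qquad
b_z(\lambda):=p_z(\lambda)\,q_z(1/\lambda).
\end{equation}
Each $h_k$ is analytic on $\cS_m$, being a polynomial in the power sums
\begin{equation}\label{eq:power}
\sum_{j=1}^n\mu_j^s=\frac1{2\pi i}\oint_{\bS}
\lambda^s\,\frac{P_z'(\lambda)}{P_z(\lambda)}\,d\lambda,\qquad s\ge1.
\end{equation}
On a compact set $K\subset\cS_m$ the $|\mu_j|$ stay away from $1$, so Cauchy's
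estimate gives $\rho=\rho(K)\in(0,1)$ such that
\begin{equation}\label{eq:decay}
|h_k(z)|\le C\rho^k,\qquad z\in K,\ k\ge0 .
\end{equation}

Let $W_N$ be the $N\times N$ permutation matrix that reverses the order of the
coordinates, and let $V_N(z)$ consist of the first $N$ rows of $V(z)$. Put
$\delta:=N^{-\gamma}$ and
\[
A_N(z):=W_N\,T_N(\ba-z),\qquad B_N(z):=W_{N-m}\,T_{N-m}(b_z).
\]
The scaled characteristic polynomial is
\begin{equation}\label{eq:hdet}
\hdet_N(z):=\frac{\det(A_N(z)+\delta W_NE_N)}{\delta^m\det B_N(z)}
=\pm\frac{\det(M_N-z)}{\delta^m\det T_{N-m}(b_z)} .
\end{equation}
The result of this section is the following. A $0\times0$ determinant equals $1$.

\begin{proposition}\label{prop:dominant}
Let $m\ge0$, let $K\subset\cS_m$ be compact, and let the entries of $E_N$ be
independent and standard. For all large $N$, the matrix $B_N(z)$ is invertible
for $z\in K$, and
\[
\E\sup_{z\in K}\Big|\hdet_N(z)-\det\big(V_N(z)^\tp W_NE_NV_N(z)\big)\Big|^2
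\le CN^{1-2\gamma}.
\]
\end{proposition}

It follows from two lemmas. The first is deterministic, and the second does not
involve Toeplitz matrices. Recall that $D=\diag(0_m,\Id_{N-m})$.

\begin{lemma}[Change of basis]\label{lem:basis}
Let $K\subset\cS_m$ be compact. There are $C_0<\infty$ and $\rho<1$ such that,
for all large $N$ and all $z\in K$, the matrix $B_N(z)$ is invertible and there
are $N\times N$ matrices $L,R$ with
\[
\|L^{\pm1}\|,\ \|R^{\pm1}\|\le C_0,\qquad
\|LA_N(z)R-D\|\le C_0\rho^N,\qquad
\det(LR)=\frac1{\det B_N(z)} .
\]
Moreover, the first $m$ columns of both $R$ and $L^\tp$ form the matrix $V_N(z)$.
\end{lemma}

\begin{lemma}[Second moment estimate]\label{lem:second}
Given $m\ge0$ and $C_0\ge1$, there is a constant $C_1$ with the following
property. Let $A,L,R$ be deterministic $N\times N$ matrices, $N\ge m$, with
$\|L^{\pm1}\|,\|R^{\pm1}\|\le C_0$. Let $E$ have independent standard entries,
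and let $\delta>0$. If
\[
\theta:=\delta\sqrt N+N^2\delta^{-1}\|LAR-D\|\le1/C_1,
\]
then
\[
\Big\|\delta^{-m}\det\big(L(A+\delta E)R\big)
-\det\big((LER)[[m];[m]]\big)\Big\|_2\le C_1\theta .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:dominant} (assuming Lemmas
\ref{lem:basis} and \ref{lem:second})]
Let $G_N(z)$ be the difference to be estimated. Choose $r>0$ so that the closed
$r$-neighborhood $K'$ of $K$ lies in $\cS_m$. For $z\in K'$, take $L$ and $R$ from
Lemma \ref{lem:basis} and apply Lemma \ref{lem:second} with $A=A_N(z)$ and
$E=W_NE_N$. The two terms in that lemma are the two terms of $G_N(z)$, and
\[
\theta\le N^{1/2-\gamma}+C_0N^{2+\gamma}\rho^N\le2N^{1/2-\gamma}
\]
for large $N$. Thus $\E|G_N(z)|^2\le CN^{1-2\gamma}$ on $K'$. As $G_N$ is
analytic, the mean value inequality gives
$\sup_K|G_N|^2\le(\pi r^2)^{-1}\int_{K'}|G_N|^2$. Take expectations.
\end{proof}

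\begin{proof}[Proof of Lemma \ref{lem:basis}]
Multiplying out the matrices shows that $T(fg)=T(f)T(g)$ if $f$ contains no
negative powers of $\lambda$, or if $g$ contains no positive powers. Put
$H:=T(1/q_z(1/\lambda))=(h_{i-j}(z))_{i,j\ge1}$. By \eqref{eq:WH},
\begin{equation}\label{eq:inverse}
T(b_z)^{-1}=H\,T(1/p_z)\qquad\text{and}\qquad T(\ba-z)\,H=T(\lambda^mp_z).
\end{equation}

\emph{Step 1: $B_N$ has a bounded inverse.} The operator $T(b_z)$ is invertible
and depends continuously on $z$, so $\|T(b_z)^{-1}\|\le1/c$ on $K$ for some
$c>0$. The coefficients $b_{z,\ell}$ of $b_z$ vanish for $|\ell|>d$. Hence, if
the last $d$ coordinates of $y\in\C^N$ vanish, then $T_N:=T_N(b_z)$ acts on $y$
as $T(b_z)$ does, and $\|T_Ny\|\ge c\|y\|$. The same bound holds if the first $d$
coordinates vanish, because $W_NT_NW_N=T_N^\tp$ and the inverse of $T(b_z)^\tp$
also has norm at most $1/c$.

Let $\chi:=\diag(\phi(j/N))_{j\in[N]}$, where $\phi$ equals $1$ on $[0,1/3]$,
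equals $0$ on $[2/3,1]$, and is linear in between. The commutator $[T_N,\chi]$
has entries $b_{z,j-i}(\chi_{jj}-\chi_{ii})$, so its norm is at most $C/N$. For
$N\ge3d$ and any $x\in\C^N$ we get
\[
c\|x\|\le\|T_N\chi x\|+\|T_N(\Id-\chi)x\|\le2\|T_Nx\|+\frac CN\|x\| .
\]
Therefore $\|T_N(b_z)^{-1}\|\le4/c$ for large $N$. The same bound follows for
$B_N^{-1}$.

\emph{Step 2: construction of $L$ and $R$.} The first $m$ columns of $H$ form $V$,
and those of $T(\lambda^mp_z)$ vanish. So \eqref{eq:inverse} gives
$T(\ba-z)V=0$. By \eqref{eq:decay}, the rows of $V$ beyond the $N$-th have total
norm at most $C\rho^N$, and so
\begin{equation}\label{eq:null}
\|A_NV_N\|=\|T_N(\ba-z)V_N\|\le C\rho^N .
\end{equation}
The $(i,j)$ entry of $A_N$ is the coefficient of $\lambda^{i+j-N-1}$ in
$\ba-z=\lambda^mb_z$. Thus $A_N$ is symmetric, and its lower right
$(N-m)\times(N-m)$ block is $B_N$.

Let $R$ be the identity matrix with its first $m$ columns replaced by $V_N$. It
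is lower triangular with unit diagonal, so $\det R=1$. Since $m$ is fixed,
\eqref{eq:decay} bounds both $\|R\|$ and $\|R^{-1}\|$. The symmetric matrix
$R^\tp A_NR$ has lower right block $B_N$, and its first $m$ columns, hence also
its first $m$ rows, are $O(\rho^N)$ by \eqref{eq:null}. In other words,
\[
\|R^\tp A_NR-\diag(0_m,B_N)\|\le C\rho^N .
\]
By Step 1, the matrix $L:=\diag(\Id_m,B_N^{-1})\,R^\tp$ has all the required
properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:second}]
Products of entries of $E$ over distinct sets of positions are orthonormal in
$L^2(\P)$. Both steps below rest on this fact.

\emph{Step 1: the matrix $D$.} Expanding in principal minors,
\[
\Phi(E):=\delta^{-m}\det(D+\delta LER)=\sum_{j=0}^{N-m}\delta^j\Phi_j,\qquad
\Phi_j:=\sum_{\substack{[m]\subset X\subset[N]\\|X|=m+j}}\det\big((LER)[X;X]\big).
\]
Note that $\Phi_0=\det((LER)[[m];[m]])$. Put $k:=m+j$, and write $\wedge^kS$ for
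the matrix of $k\times k$ minors of a matrix $S$. The map $S\mapsto\wedge^kS$ is
multiplicative by the Cauchy--Binet formula, and $\|\wedge^kS\|\le\|S\|^k$. Let
$\Pi$ be the coordinate projection onto the $\binom{N-m}j$ sets $X$ in the sum.
Then
\[
\Phi_j=\tr\big(Q\,(\wedge^kE)\big),\qquad Q:=(\wedge^kR)\,\Pi\,(\wedge^kL).
\]
The entries of $\wedge^kE$ are orthogonal and have second moment $k!$.
Consequently
\[
\|\Phi_j\|_2^2=k!\,\|Q\|_{\rm HS}^2\le k!\,C_0^{4k}\,\frac{N^j}{j!}
\le m!\,(2C_0^4)^{m+j}N^j .
\]
Summing a geometric series, we obtain for small enough $\theta$ that
\begin{equation}\label{eq:step1}
\|\Phi(E)-\Phi_0\|_2\le C\delta\sqrt N\qquad\text{and}\qquad\|\Phi(E)\|_2\le C .
\end{equation}

\emph{Step 2: absorbing the error.} Set $Z:=\delta^{-1}L^{-1}(LAR-D)R^{-1}$. Then
\[
\delta^{-m}\det\big(L(A+\delta E)R\big)=\Phi(E+Z),\qquad
\sum_{i,j}|Z_{ij}|\le N^2\|Z\|\le C_0^2\theta .
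\]
The polynomial $\Phi$ is a linear combination of minors, so it is affine in each
entry. Let $\Psi$ be any polynomial with this property, let $e$ be one entry of
$E$, and write $\Psi=\Psi'+e\Psi''$ with $\Psi',\Psi''$ free of $e$. Then
$\|\Psi\|_2^2=\|\Psi'\|_2^2+\|\Psi''\|_2^2$. Adding a constant $t$ to $e$ therefore
changes $\Psi$ by $t\Psi''$, which has norm at most $|t|\,\|\Psi\|_2$, and the new
polynomial is again affine in each entry. Shifting the entries one at a time
gives
\[
\|\Phi(E+Z)-\Phi(E)\|_2
\le\Big(\prod_{i,j}(1+|Z_{ij}|)-1\Big)\|\Phi(E)\|_2\le C\theta .
\]
Together with \eqref{eq:step1}, this proves the lemma.
\end{proof}

\section{Convergence and non-vanishing of the limiting field}\label{sec:limit}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
(i) For each $\rho<1$ the sum $\sum_{i,j}\rho^{i+j}|e_{ij}|$ has finite
expectation. Almost surely, then, it is finite for all $\rho<1$. The claim
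follows from \eqref{eq:decay} and the analyticity of the $h_k$.

(ii) Fix $z\in\cS_m\setminus\{a_0\}$ and $r\in\N$. We first check that the rows of
$V=V(z)$ beyond the $r$-th have rank $m$. If not, $v=Vc$ is finitely supported
for some non-zero $c\in\C^m$, and
\[
q_z(w)\sum_{i\ge1}v_iw^{i-1}=\sum_{k=1}^mc_kw^{k-1}
\]
forces $\deg q_z<m$. By \eqref{eq:WH}, $\ba(\lambda)-z$ then contains only
positive powers of $\lambda$. So $z=a_0$, a contradiction.

We may thus choose $X=\{x_1<\dots<x_m\}$ with $x_1>r$ such that $U:=V[X;[m]]$ is
invertible. Condition on all entries of $E_\infty$ except $t_s:=e_{x_s,x_s}$,
$s\in[m]$. Then
\[
F_m(z)=\det\big(G+U^\tp\diag(t_1,\dots,t_m)\,U\big)
\]
for a fixed matrix $G$. This polynomial is affine in each $t_s$, and the
coefficient of $t_1\cdots t_m$ is $(\det U)^2\ne0$. Let
$\eta:=1-\sup_w\P(e_{11}=w)$, which is positive because $e_{11}$ is not constant.
Any such polynomial is non-zero with probability at least $\eta^m$. Indeed, write
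it as $t_mg+g'$ with $g,g'$ free of $t_m$. By induction $g\neq0$ with probability
at least $\eta^{m-1}$, and in that case only one value of $t_m$ makes the
polynomial vanish.

With $\cF_r:=\sigma(e_{ij}:i,j\le r)$, it follows that
\[
\P\big(F_m(z)\ne0\,\big|\,\cF_r\big)\ge\eta^m\qquad\text{for every }r.
\]
By L\'evy's zero-one law, the left side converges almost surely to the indicator
of $\{F_m(z)\neq0\}$ as $r\to\infty$. This indicator is therefore almost surely
equal to $1$. For the last assertion, pick a point $z\ne a_0$ in each of the
countably many components of $\cS_m$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The matrices $W_NE_N$ and $E_\infty[[N];[N]]$ have the same law, so we may take
them to be equal for every $N$. The entries of $V_N^\tp W_NE_NV_N$ are then
partial sums of the series in \eqref{eq:F}. Let $\Omega$ be a bounded open set
that contains the support of $f$ and whose closure lies in $\cS_m$. By
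Proposition \ref{prop:dominant} and Lemma \ref{lem:limit}(i),
\[
\sup_{z\in\Omega}\big|\hdet_N(z)-F_m(z)\big|\longrightarrow0
\qquad\text{in probability.}
\]
For large $N$ the function $\hdet_N$ is analytic on $\Omega$, and by
\eqref{eq:hdet} its zeros there are the eigenvalues of $M_N$. By Lemma
\ref{lem:limit}(ii), the zeros of $F_m$ are almost surely isolated. Every
subsequence has a further subsequence along which the convergence above is almost
sure, and along it Hurwitz's theorem gives
$\int f\,d\Xi^m_N\to\int f\,d\zeta^m_\infty$ almost surely. Hence these integrals
converge in probability, and so in distribution. \qed

\section{Proof of Theorem \ref{thm:none}}\label{sec:none}

Let $r:=\vep+\sum_\ell|a_\ell|$ and
$K:=\{z:|z|\le r,\ \dist(z,\spec T(\ba))\ge\vep\}$. This is a compact subset of
$\cS_0$ that contains the circle $|z|=r$. For $m=0$,
\[
\hdet_N(z)=\det\big(\Id_N+\delta\,(T_N(\ba)-z)^{-1}E_N\big).
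\]
Since $\|T_N(\ba)\|<r$, this function is analytic on $\{|z|\ge r\}\cup\{\infty\}$.
By the maximum principle, $|\hdet_N-1|$ is bounded there by its supremum over
$K$. For large $N$, an eigenvalue at distance at least $\vep$ from $\spec T(\ba)$
thus forces $\sup_K|\hdet_N-1|\ge1$. By Proposition \ref{prop:dominant} and
Markov's inequality, this has probability at most $CN^{1-2\gamma}$. \qed

\appendix

\section{The tableau form of the limit}\label{app}

Here $\gd\ne0$ has either sign, and $m=|\gd|$. We first restate the series of
\cite[Definitions 1.4--1.6]{BZ}, reading the tableaux by columns. As in
\cite{BZ}, let $-\lambda_1,\dots,-\lambda_d$ be the roots of $P_z$ in order of
non-increasing modulus, and let $d_0:=d_1-\gd$. All the entries of
\[
u:=(1/\lambda_i)_{i\le d_0}\qquad\text{and}\qquad v:=(\lambda_i)_{i>d_0}
\]
lie in the open unit disc. The numbers $\mu_j$ of Definition \ref{dfn:field} are
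the entries of $-v$ if $\gd>0$, and those of $-u$ if $\gd<0$.

The series runs over pairs $(\gx,\gy)$ of arrays of positive integers. For
$i\in[d+1]$ their $i$-th columns have the following lengths:
\[
\begin{array}{c|cc}
&\gx&\gy\\ \hline
\gd>0&\min(d_2+m,\ d+1-i)&\max(0,\ d_2+m+1-i)\\
\gd<0&\min(d_2,\ d+m+1-i)&\max(m,\ d_2+1-i)
\end{array}
\]
In each array the columns increase strictly, and the first column begins with
$1,\dots,d_2$. A column $(t_j)$ and the next one $(t'_j)$ satisfy $t_j\le t'_j$
and $t'_j<t_{j+1}$ whenever these entries exist. If $\sigma_i$ and $\tau_i$ are
the sums of the $i$-th columns of $\gx$ and $\gy$, the exponents of \cite{BZ} are
\begin{equation}\label{eq:c}
c_i=\begin{cases}
\sigma_{i+1}-\sigma_i+{\bf 1}_{\{\gd<0\}}(\tau_{d+2-i}-\tau_{d+1-i})+d_2+m,
&i\le d_0,\\
\sigma_i-\sigma_{i+1}+\tau_{d+1-i}-\tau_{d+2-i}-(d_2+m+1),&i>d_0.
\end{cases}
\end{equation}
If $\gd>0$, the sets $X$ and $Y$ consist of the last $m$ entries of the first
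columns of $\gx$ and $\gy$, respectively. If $\gd<0$, they are the last columns of
$\gy$ and $\gx$, respectively. Writing $\Sigma X$ for the sum of the elements of
$X$,
\begin{equation}\label{eq:P}
\gP^\infty_\gd(z):=\sum_{\gx,\gy}\ \prod_{i\le d_0}u_i^{c_i}\prod_{i>d_0}v_i^{c_i}
\cdot(-1)^{\Sigma X+\Sigma Y}\det E_\infty[X;Y].
\end{equation}

\begin{remark}\label{rmk:sign}
In \cite{BZ} the sign in \eqref{eq:P} is written $(-1)^{\mathfrak z}$, where
$\mathfrak z$ is a product of signs of permutations. It stands for the cofactor
sign in the expansion of $\det(M_N-z)$, with which it is equated in the proof of
\cite[Lemma 3.3]{BZ}. We have written out that cofactor sign, up to a factor
$\pm1$ common to all terms. The printed expression should not be read literally:
it is constant for $m=1$, and for the Jordan block, where $\lambda_1=-z$, it would
produce $F_1(-z)$ in place of $F_1(z)$.
\end{remark}

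For partitions, write $\alpha\prec\beta$ if
$\beta_1\ge\alpha_1\ge\beta_2\ge\alpha_2\ge\cdots$. We use three standard
identities for Schur polynomials \cite[Sections I.3 and I.5]{M}. They are the
branching rule, the skew Cauchy identity and the Jacobi--Trudi formula:
\begin{align}
s_{\beta/\alpha}(x_1,\dots,x_k)
&=\sum_{\alpha=\nu^0\prec\dots\prec\nu^k=\beta}\ \prod_{i=1}^k
x_i^{|\nu^i|-|\nu^{i-1}|},\label{eq:branch}\\
\sum_\nu s_{\nu/\alpha}(x)\,s_\nu(y)
&=s_\alpha(y)\prod_{i,j}(1-x_iy_j)^{-1}\qquad(|x_i|,|y_j|<1),\label{eq:cauchy}\\
s_\alpha(\mu_1,\dots,\mu_n)&=\det\big(h_{\alpha_i-i+j}(z)\big)_{i,j\in[m]}
\qquad(\alpha_{m+1}=0).\label{eq:JT}
\end{align}
Schur polynomials are symmetric, so the order of the variables in
\eqref{eq:branch} is immaterial.

\begin{proof}[Proof of Proposition \ref{prop:tableaux}]
Set
\[
\kappa(z):=\prod_{i\le d_0}u_i^{d_2+m}\prod_{i\le d_0<j}(1-u_iv_j)^{-1}.
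\]
This function has no zeros. It is symmetric in $u$ and in $v$ separately, so it
is analytic by \eqref{eq:power}, applied to $\ba(\lambda)$ and $\ba(1/\lambda)$.

Encode a column $t_1<\dots<t_\ell$ by the partition $(t_\ell-\ell,\dots,t_1-1)$.
Let $\xi^i$ and $\eta^i$ encode the $i$-th columns of $\gx$ and $\gy$. The
inequalities between consecutive columns say that $\xi^i\prec\xi^{i+1}$ if the
lengths are equal, and that $\xi^i\succ\xi^{i+1}$ if the length drops by one. The
same holds for $\eta$.

Formula \eqref{eq:c} remains true if $\sigma_i,\tau_i$ are replaced by
$|\xi^i|,|\eta^i|$ and the constant in its second line is deleted. Indeed, the
columns compared in the first line have equal lengths. Those in the second line
have lengths $\ell,\ell-1$ and $\ell',\ell'-1$, with $\ell+\ell'=d_2+m+1$.

If $\gd>0$, the pairs $(\gx,\gy)$ correspond to the chains
\[
\alpha=\xi^1\prec\dots\prec\xi^{d_0+1}\succ\dots\succ\xi^{d+1}=\emptyset,\qquad
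\beta=\eta^1\succ\dots\succ\eta^{d+1-d_0}=\emptyset .
\]
If $\gd<0$, the first columns are $1,\dots,d_2$. So $\xi^1=\emptyset$, and
$\eta^i=\emptyset$ for $i\le d+1-d_0$, and the pairs correspond to the chains
\[
\emptyset=\xi^1\prec\dots\prec\xi^{d_0+1}\succ\dots\succ\xi^{d+1}=\beta,\qquad
\emptyset=\eta^{d+1-d_0}\prec\dots\prec\eta^{d+1}=\alpha .
\]
In both cases $\alpha$ and $\beta$ are arbitrary partitions with at most $m$
parts. The bounds on the number of parts of the other partitions hold
automatically, since a step $\prec$ adds either one part or none.

Fix $\alpha$ and $\beta$, and sum the monomials in \eqref{eq:P} over the chains.
By \eqref{eq:branch} and \eqref{eq:cauchy} the result is
\begin{align*}
\prod_iu_i^{d_2+m}\cdot s_\beta(v)\sum_\nu s_{\nu/\alpha}(u)s_\nu(v)
&=\kappa\,s_\alpha(v)s_\beta(v)\qquad\text{if }\gd>0,\\
\prod_iu_i^{d_2+m}\cdot s_\alpha(u)\sum_\nu s_\nu(u)s_{\nu/\beta}(v)
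&=\kappa\,s_\alpha(u)s_\beta(u)\qquad\text{if }\gd<0 .
\end{align*}
Let $X_\alpha:=\{\alpha_{m+1-k}+k:k\in[m]\}$. As $\alpha$ varies, this runs once
through the $m$-element subsets of $\N$. We have $(X,Y)=(X_\alpha,X_\beta)$ if
$\gd<0$, and the same sets shifted by $d_2$ if $\gd>0$. The sign in \eqref{eq:P} is
therefore $(-1)^{|\alpha|+|\beta|}$, which changes the variables $v$ or $u$ into
$\mu$. Also, \eqref{eq:JT} says that $s_\alpha(\mu)=\det V[X_\alpha;[m]]$. With
$E'$ denoting the array named in the proposition, we get
\[
\gP^\infty_\gd=\kappa\sum_{\alpha,\beta}\det V[X_\alpha;[m]]\,
\det E'[X_\alpha;X_\beta]\,\det V[X_\beta;[m]]=\kappa\det(V^\tp E'V).
\]
The last equality is the Cauchy--Binet formula for $V_N^\tp E'[[N];[N]]V_N$, in
the limit $N\to\infty$.

It remains to justify the rearrangements. On a compact subset of $\cS_\gd$, all
$|u_i|$ and $|v_j|$ are at most some $\rho<1$. Repeat the summation with every
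variable replaced by $\rho$ and every minor by its modulus. This bounds
\eqref{eq:P}, term by term, by a series with sum
\[
C\sum_{\alpha,\beta}s_\alpha(\rho,\dots,\rho)\,s_\beta(\rho,\dots,\rho)\,
|\det E'[X_\alpha;X_\beta]|,
\]
where the Schur polynomials have $n$ variables. Its expectation is finite, because
$\E|\det E'[X_\alpha;X_\beta]|\le\sqrt{m!}$ and
$s_\alpha(\rho,\dots,\rho)\le\prod_{k\le m}\binom{\alpha_k+n-1}{n-1}\rho^{\alpha_k}$.
So, almost surely, \eqref{eq:P} converges absolutely and uniformly on compact
sets, and may be summed in any order.
\end{proof}

\end{document}
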